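\documentclass[aps,twocolumn,groupedaddress,reprint]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Beyond quadratic order: complete condition for Curzon-Ahlborn efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The condition on the isothermal processes under which a finite-time Carnot engine has the Curzon-Ahlborn (CA) efficiency at maximum power was recently obtained to quadratic order in the temperature difference.
We solve this problem at every order, and exactly, for heats with an arbitrary smooth dependence on the bath temperature and the inverse operation time.
An identity valid at any temperature difference shows that the deviation from the CA efficiency is controlled by one time offset for each isothermal process.
Expanding the offsets gives $N-1$ explicit conditions that are necessary and sufficient for the CA efficiency through order $N$, the first of which is the known one.
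We construct all engines that have exactly the CA efficiency near equal bath temperatures.
Among models with constant coefficients and rational time dependence, the only one is the original CA model with shifted durations.
For endoreversible engines, we obtain an exact criterion for any heat-transfer law.
Finally, for Markov jump dynamics with a unique nondegenerate thermodynamic geodesic, we prove that minimizing the dissipation enforces all even-order conditions, which answers a recently posed question for this class.
\end{abstract}

\maketitle

Carnot's theorem limits the efficiency of an engine working between bath temperatures $T_h>T_c$ to
\begin{align}
\eta_{\rm C}\equiv 1-\frac{T_c}{T_h}.
\end{align}
It also identifies the engines that reach this value: they are the reversible ones.

At maximum power, the corresponding benchmark is the efficiency of Curzon and Ahlborn (CA)~\cite{CA1975},
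\begin{align}
\eta_{\rm CA}\equiv 1-\sqrt{\frac{T_c}{T_h}}
=\frac{\eta_{\rm C}}{2}+\frac{\eta_{\rm C}^2}{8}+\frac{\eta_{\rm C}^3}{16}+\cdots,
\end{align}
derived for an endoreversible cycle with Newton's law of cooling.
The efficiency at maximum power $\eta^*$ of other engines may lie on either side of $\eta_{\rm CA}$~\cite{CY1989}, and one may again ask which engines give equality.

The coefficient $1/2$ follows from tight coupling~\cite{CVB2005}, and $1/8$ from an additional left-right symmetry~\cite{ELV2009}.
The low-dissipation (LD) model gives $\eta_{\rm CA}$ exactly when its two dissipation coefficients are equal~\cite{EKLV2010}, although the CA model needs no such symmetry (see Refs.~\cite{J2017,ZH2020,JC2026} for comparisons).
Sheng and Tu explained this difference at quadratic order with a nonlinear constitutive relation~\cite{ST2015}.
Izumida~\cite{I2026} recently expressed the quadratic-order condition through the first two finite-time corrections to the heats, and asked whether dissipation minimization constrains the second correction as it does the first~\cite{CMG2017,AP2020}.
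Less is known at higher orders.
The cubic coefficient has been computed within the LD approximation~\cite{CMG2017} and in particular models~\cite{ELV2009b,LUP2016}.
The closest exact result is that of Park, Chun, and Noh~\cite{PCN2016}: if the two entropy fluxes of an engine lie on a temperature-independent curve $s_h=\mathcal F(s_c)$, then $\eta^*=\eta_{\rm CA}$ at all temperatures if and only if $1/s_h-1/s_c$ is constant along it.
This characterizes the assembled engine.
It does not specify which pairs of isothermal processes produce such a curve, and it does not cover temperature-dependent kinetics.

Here, we derive the necessary and sufficient condition on the two isothermal processes at every order, including their temperature dependence, together with its exact form.
We then solve the exact condition, and apply the results to general heat-transfer laws and to optimally driven Markov jump processes.

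Consider the finite-time Carnot cycle of Ref.~\cite{I2026}.
The heat absorbed from bath $i=h,c$ during an isothermal process of duration $\tau_i$ has the asymptotic expansion
\begin{align}
\frac{Q_i}{T_i}=\Delta S_i-\frac{\Sigma_i}{\tau_i}+\frac{\Lambda_i}{\tau_i^2}-\frac{\Gamma_i}{\tau_i^3}+\cdots,\label{eq.Q}
\end{align}
where $\Delta S_i=\epsilon_i\Delta S$, $\epsilon_h=1$, $\epsilon_c=-1$, and $\Delta S>0$ is fixed.
The coefficients $\Sigma_i>0$, $\Lambda_i$, $\Gamma_i,\ldots$ may depend on $T_i$.
We assume that $Q_i$ is a smooth function of $T_i$ and $1/\tau_i$, up to and including $1/\tau_i=0$; the series need not converge.
We also assume that the entropy production $\sigma_i\equiv\Delta S_i-Q_i/T_i$ has a positive lower bound when $\tau_i$ is bounded, locally uniformly in $T_i$.
A model meant only for long durations, such as a truncation of Eq.~(\ref{eq.Q}), is restricted to those durations.
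Neglecting the time spent on the adiabatic processes, we have
\begin{align}
\eta\equiv\frac{Q_h+Q_c}{Q_h},\qquad P\equiv\frac{Q_h+Q_c}{\tau_h+\tau_c},\label{eq.def}
\end{align}
and $P$ is maximized over $\tau_h$ and $\tau_c$.

It is useful to describe each process by its reciprocal heat, as a function of a signed inverse duration:
\begin{align}
u_i\equiv\frac{\epsilon_i}{\tau_i},\qquad \phi_i(T_i,u_i)\equiv\frac{T_i\Delta S_i}{Q_i}.
\end{align}
Then $\phi_i=1+\ell_i^2u_i+O(u_i^2)$, where
\begin{align}
\ell_i\equiv\epsilon_i\sqrt{\frac{\Sigma_i}{\Delta S}},\qquad \Delta\ell\equiv\ell_h-\ell_c>0.
\end{align}
With a prime denoting $\partial/\partial u_i$ at fixed $T_i$, we define
\begin{align}
M_i\equiv\frac{T_i}{\phi_i^2},\quad
\zeta_i\equiv\epsilon_iu_i\sqrt{\phi_i'},\quad
J_i\equiv\frac{1-\phi_i+u_i\phi_i'}{u_i^2\phi_i'}.\label{eq.MzJ}
\end{align}
Here $M_i$ is an effective temperature, $\zeta_i$ measures the speed, and $J_i$ is a time.
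To interpret $J_i$, take the CA model with conductances $K_i$ and shifted durations:
\begin{align}
Q_i=T_i\Delta S_i\left[1+\frac{\Delta S_i}{K_i(\tau_i-\epsilon_i\tau_0)}\right]^{-1}.\label{eq.shift}
\end{align}
This process has $J_i=\tau_0$ identically.
For a general process, $J_i$ is therefore the shift of the curve (\ref{eq.shift}) that is tangent to $Q_i(\tau_i)$.
We call it the time offset.

At any interior maximum with $P>0$, and for any temperature difference, we find the identity (see Appendix~\ref{app.A} for the derivation of Eqs.~(\ref{eq.exact})--(\ref{eq.exact_cond}))
\begin{align}
\eta^*=1-\sqrt{\frac{T_c}{T_h}\Bigl[1-\zeta_h^2\,(J_h-J_c)\Bigr]},\label{eq.exact}
\end{align}
where all quantities are evaluated at the maximum.
Thus $\eta^*-\eta_{\rm CA}$ has the sign of $J_h-J_c$.

We next turn Eq.~(\ref{eq.exact}) into conditions that can be checked without locating the maximum.
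Near the quasistatic limit, $(M,\zeta)$ can replace $(T_i,u_i)$ as coordinates for each process, and we expand
\begin{align}
J_i(M,\zeta)=I_{i,2}(M)+I_{i,3}(M)\zeta+I_{i,4}(M)\zeta^2+\cdots.\label{eq.Jexp}
\end{align}
The coefficients are given in closed form by
\begin{align}
I_{i,n}(T)&=\frac{\epsilon_i^n}{n!}\,\mathcal D_i^{\,n-1}
\left[\frac{\mathcal D_i(u\phi_i'-\phi_i)}{(\phi_i')^{n/2}}\right]\Bigg|_{u=0},\label{eq.In}\\
\mathcal D_i&\equiv\frac{\partial}{\partial u}+\frac{2T\phi_i'}{\phi_i-2T\partial_T\phi_i}\frac{\partial}{\partial T},
\end{align}
and each refers to one process only.
The first two are
\begin{align}
I_{i,2}&=\frac{\Sigma_i}{\Delta S}-\epsilon_i\frac{\Lambda_i}{\Sigma_i},\label{eq.I2}\\
I_{i,3}&=2\ell_i\left[T\frac{dI_{i,2}}{dT}+\Delta S\,\frac{\Sigma_i\Gamma_i-\Lambda_i^2}{\Sigma_i^3}\right].\label{eq.I3}
\end{align}

Our main result is as follows.
Let $\mathcal T$ be an open interval of temperatures and $N\ge2$.
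Then $\eta^*=\eta_{\rm CA}+O(\eta_{\rm C}^{N+1})$ for every $T_h\in\mathcal T$ if and only if
\begin{align}
I_{h,n}(T)=I_{c,n}(T)\qquad(n=2,\ldots,N;\ T\in\mathcal T).\label{eq.cond}
\end{align}
If these equalities hold for all $n<N$, the deviation is
\begin{align}
\eta^*=\eta_{\rm CA}+\frac{I_{h,N}-I_{c,N}}{2}\left(\frac{\eta_{\rm C}}{2\Delta\ell}\right)^{N}+O(\eta_{\rm C}^{N+1}),\label{eq.dev}
\end{align}
with the coefficients evaluated at a common temperature between $T_c$ and $T_h$.
Moreover, $\eta^*=\eta_{\rm CA}$ holds exactly for all $T_h>T_c$ in a neighborhood of $T$ if and only if
\begin{align}
J_h(M,\zeta)=J_c(M,\zeta)\label{eq.exact_cond}
\end{align}
for all $(M,\zeta)$ with $\zeta\ge0$ in a neighborhood of $(T,0)$.

In the notation $q=\sqrt{\Sigma_c/\Sigma_h}$ and $\alpha_i=\Lambda_i\Delta S/\Sigma_i^2$ of Ref.~\cite{I2026}, we have $I_{i,2}=\ell_i^2(1-\epsilon_i\alpha_i)$.
The case $N=2$ of Eq.~(\ref{eq.cond}) is thus $q^2(1+\alpha_c)=1-\alpha_h$, the main result of that work.
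From $N=3$ onward, temperature derivatives of the coefficients enter as well.

The exact condition (\ref{eq.exact_cond}) can be solved completely (see Appendix~\ref{app.B}).\\
(i) General solution:
Choose any smooth functions $\Sigma_h(T)>0$, $\Sigma_c(T)>0$, and $J(M,\zeta)$.
For long durations, there is exactly one pair of processes with these $\Sigma_i$ and with $J_h=J_c=J$.
These pairs are all the solutions of Eq.~(\ref{eq.exact_cond}).
Hence \emph{every} hot process has a cold partner that gives the exact CA efficiency, and the partner is unique once $\Sigma_c(T)$ is prescribed.
The same construction allows $J_h$ and $J_c$ to be chosen separately, so none of the conditions (\ref{eq.cond}) follows from the others.

When $Q_i/T_i$ does not depend on $T_i$, the general solution has the parametric form
\begin{align}
\epsilon_i\tau_i&=\frac{\ell_i}{\zeta}+\frac{\bar J(\zeta)+J(\zeta)}{2},\label{eq.par1}\\
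\frac{T_i\Delta S_i}{Q_i}&=1+\ell_i\zeta+\frac{\bar J(\zeta)-J(\zeta)}{2}\,\zeta^2,\label{eq.par2}
\end{align}
where $J(\zeta)$ is arbitrary and $\bar J(\zeta)\equiv\zeta^{-1}\int_0^\zeta J(x)\,dx$.
The CA model corresponds to $J=0$, and the symmetric LD model to $J=\ell_h^2=\ell_c^2$.
The latter is therefore the CA model with $K_h=K_c$, after a fixed time $\tau_0=\Sigma_i/\Delta S$ has been moved from the cold process to the hot one.
Such a transfer changes neither the period nor the heats.\\
(ii) Rational models:
Suppose that each $Q_i/T_i$ is a rational function of $\tau_i$ with temperature-independent coefficients.
This includes truncations and Pad\'e approximants of any degree.
Then $\eta^*$ agrees with $\eta_{\rm CA}$ to all orders if and only if the heats are given by Eq.~(\ref{eq.shift}) with a common $\tau_0$.
In particular, the symmetric LD model is the only finite truncation of Eq.~(\ref{eq.Q}) with constant coefficients that has the exact CA efficiency.

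We now apply these results to an endoreversible engine with working-substance temperatures $T_i^w$.
We write a general heat-transfer law as
\begin{align}
Q_i=T_i^w\Delta S_i=\frac{T_i-T_i^w}{R_i(T_i,T_i^w)}\,\tau_i,
\end{align}
with a smooth thermal resistance $R_i>0$.
Then $\phi_i=T_i/T_i^w=1+\Delta S R_iu_i$, and Eq.~(\ref{eq.MzJ}) gives
\begin{align}
J_i=\Delta S\frac{\partial R_i}{\partial\phi_i}=-\Delta S\,M_i\,r_i,\qquad r_i\equiv\frac{\partial R_i}{\partial T_i^w}.\label{eq.Jendo}
\end{align}
Equation~(\ref{eq.exact}) becomes (see Appendix~\ref{app.A})
\begin{align}
\eta^*=1-\sqrt{\frac{T_c}{T_h}\,\frac{1+Pr_h}{1+Pr_c}},\label{eq.endo}
\end{align}
where $1+Pr_i>0$.
At any temperature difference, $\eta^*$ is therefore above, equal to, or below $\eta_{\rm CA}$ according as $r_h<r_c$, $r_h=r_c$, or $r_h>r_c$ at the operating point.
For example, a radiative hot contact ($r_h<0$) with a Newtonian cold contact ($r_c=0$) always gives $\eta^*>\eta_{\rm CA}$.
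For a heat flux $\sum_n\kappa_{in}(T_i)(T_i-T_i^w)^n$, the equilibrium value of $r_i$ is $\kappa_{i2}/\kappa_{i1}^2$, so $r_h=r_c$ is the exact form of the heat-transfer condition of Ref.~\cite{I2026}.

Suppose next that the two contacts obey the same law with different strengths, $\kappa_{in}=K_i\kappa_n$ and $K_h\ne K_c$.
If $\kappa_m$ vanishes on $\mathcal T$ for $2\le m<n$, the leading term of $r_i$ is $(n-1)\kappa_n(T_i-T_i^w)^{n-2}/(K_i\kappa_1^2)$.
Using $T_i-T_i^w=M\ell_i\zeta+O(\zeta^2)$ and $\ell_i^2=\Delta S/(K_i\kappa_1)$ in Eq.~(\ref{eq.Jendo}), we find $I_{i,m}=0$ for $m<n$ and
\begin{align}
I_{i,n}=-(n-1)\,T^{n-1}\frac{\kappa_n}{\kappa_1}\,\ell_i^n.
\end{align}
Since $|\ell_h|\ne|\ell_c|$, induction on $n$ shows that Eq.~(\ref{eq.cond}) is equivalent to $\kappa_2=\cdots=\kappa_N=0$.
Among analytic laws, the CA efficiency at a single ratio $K_h/K_c\ne1$ thus forces Newton's law, with a conductance that may depend on the bath temperature.

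Finally, we turn to dissipation minimization.
Let the working substance be a Markov jump process on a finite connected graph, and set $k_{\rm B}=1$.
The rates are smooth positive functions of the temperature and the energy levels, obey detailed balance, and are the same functions for both baths.
The levels may be varied arbitrarily in time within a compact set $\mathcal E$.
The hot process carries a positive distribution $p^a$ to another one $p^b$, whose entropy is larger by $\Delta S$, and the cold process carries it back.
The adiabatic processes are sudden changes of the levels.
For each duration, $\sigma_i$ is minimized over all protocols.

Slow driving defines the thermodynamic metric on the space of distributions~\cite{SB1983,SC2012}.
We assume that, at the reference temperature, $p^a$ and $p^b$ are joined by a unique shortest geodesic and are not conjugate along it.
This is automatic for two states or for nearby end points.
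We also assume that the equilibrium levels along the geodesic lie in the interior of $\mathcal E$.

Under these assumptions, we prove in Appendix~\ref{app.C} that for long durations
\begin{align}
\phi_i(T_i,u_i)=\phi(T_i,u_i)\qquad(i=h,c),\label{eq.sym}
\end{align}
with a single function $\phi$ that is smooth across $u=0$.
At equal temperatures, this means
\begin{align}
\Sigma_h=\Sigma_c,\quad\Lambda_h=-\Lambda_c,\quad\Gamma_h=\Gamma_c,\quad\ldots,
\end{align}
which answers the question of Ref.~\cite{I2026} affirmatively for this class.
These alternating signs were noted in Ref.~\cite{CMG2017} for a protocol of fixed shape run backward.
Here they hold for the true minimizers, whose shapes depend on the duration and need not be reverses of each other.

Equations~(\ref{eq.In}) and (\ref{eq.sym}) give $I_{c,n}=(-1)^nI_{h,n}$.
All even-order conditions thus hold automatically, and the first deviation from $\eta_{\rm CA}$ can occur only at an odd order.
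Dropping the index $h$, we obtain from Eq.~(\ref{eq.dev})
\begin{align}
\eta^*={}&\eta_{\rm CA}+\left[\frac{T\Delta S}{\Sigma}\frac{dI_2}{dT}+\Delta S^2\,\frac{\Sigma\Gamma-\Lambda^2}{\Sigma^4}\right]\frac{\eta_{\rm C}^3}{32}\nonumber\\
&+O(\eta_{\rm C}^4).\label{eq.cubic}
\end{align}
For $\Lambda=\Gamma=0$ and $\Sigma\propto T^{-a}$, this reproduces the cubic coefficient $(2-a)/32$ of Ref.~\cite{CMG2017}.
In general, the terms omitted by the LD approximation contribute at the same order.

As an example, take the quantum-dot Carnot engine with an energy-independent tunneling rate, for which the weak-dissipation approximation gives $\eta_{\rm CA}$~\cite{EKLV2010b}.
Writing its occupation as $p=\sin^2(\theta/2)$ with $0<\theta<\pi$, and $\Delta\theta\equiv\theta_b-\theta_a$, we obtain (see Appendix~\ref{app.C})
\begin{align}
\eta^*=\eta_{\rm CA}+\frac{\Delta S^2\sin\Delta\theta}{96\,\Delta\theta^3\sin\theta_a\sin\theta_b}\,\eta_{\rm C}^3+O(\eta_{\rm C}^4).\label{eq.dot}
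\end{align}
The optimally driven dot therefore exceeds $\eta_{\rm CA}$ at cubic order for every choice of end points.
As $\Delta\theta\to0$, the total cubic coefficient tends to $1/16+x^2/384$, where $x=\ln[(1-p)/p]$.
At the working point of largest power, $x\tanh(x/2)=2$, this equals $0.07749$, the value known for two-level engines~\cite{ELV2009b,LUP2016}.

In summary, a finite-time Carnot engine has the CA efficiency precisely when the time offsets of its two isothermal processes agree at maximum power.
The known quadratic-order condition is the first of the independent conditions (\ref{eq.cond}), and the CA and symmetric LD models are constant-offset members of a family with one free offset function.

The identities (\ref{eq.exact}) and (\ref{eq.endo}) hold at any temperature difference, whereas the classification applies to a finite neighborhood of equal temperatures, where the global maximum is controlled by long durations.
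Heat leaks and dissipative adiabatic processes lie outside the model.
It also remains to be determined how Eq.~(\ref{eq.sym}) changes when only some levels can be controlled or when several shortest geodesics compete.

\appendix

\section{Derivation of Eqs.~(\ref{eq.exact})--(\ref{eq.exact_cond}) and (\ref{eq.endo})}\label{app.A}

From Eq.~(\ref{eq.def}), the power is stationary if and only if
\begin{align}
\frac{\partial Q_h}{\partial\tau_h}=\frac{\partial Q_c}{\partial\tau_c},\qquad
\sum_i\left(Q_i-\tau_i\frac{\partial Q_i}{\partial\tau_i}\right)=0,\label{eq.stat}
\end{align}
and the common derivative then equals $P$.
Since $du_i/d\tau_i=-\epsilon_iu_i^2$ and $\phi_i-u_i\phi_i'=1-\zeta_i^2J_i$, we have
\begin{align}
\frac{\partial Q_i}{\partial\tau_i}&=\Delta S\,M_i\zeta_i^2,\\
Q_i-\tau_i\frac{\partial Q_i}{\partial\tau_i}&=\Delta S_i\,M_i(1-\zeta_i^2J_i).
\end{align}
At a stationary point with $P>0$, we have $Q_h>0>Q_c$ and $\phi_i'>0$, so all quantities are well defined.
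Equation~(\ref{eq.stat}) becomes
\begin{align}
&M_h\zeta_h^2=M_c\zeta_c^2=P/\Delta S,\label{eq.s1}\\
&M_h(1-\zeta_h^2J_h)=M_c(1-\zeta_c^2J_c),\label{eq.s2}
\end{align}
and hence
\begin{align}
M_c=M_h(1-\delta),\qquad\delta\equiv\zeta_h^2(J_h-J_c).\label{eq.delta}
\end{align}
Because $(1-\eta)^2=Q_c^2/Q_h^2=T_cM_c/(T_hM_h)$, Eq.~(\ref{eq.exact}) follows.

For an endoreversible engine, Eqs.~(\ref{eq.Jendo}) and (\ref{eq.s1}) turn Eq.~(\ref{eq.s2}) into $M_h(1+Pr_h)=M_c(1+Pr_c)$.
Both sides equal $(P\tau_c-Q_c)/\Delta S>0$, which gives Eq.~(\ref{eq.endo}).

Next, we consider one process and drop its index.
The numerator of $J$ in Eq.~(\ref{eq.MzJ}) vanishes to second order at $u=0$, so $J$ is smooth there.
The map $(T,u)\mapsto(M,\zeta)$ has Jacobian $\ell\ne0$ at $u=0$, and its smooth inverse satisfies
\begin{align}
T=M(1+2\ell\zeta)+O(\zeta^2),\qquad u=\zeta/\ell+O(\zeta^2).\label{eq.inv}
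\end{align}
The operator $\mathcal D$ is the derivative with respect to $u$ at fixed $M=T/\phi^2$.
The Lagrange-B\"urmann formula states that, if $\zeta=uw(u)$ with $w(0)\ne0$, the coefficient of $\zeta^n$ ($n\ge1$) in the Taylor series of a smooth function $G(u)$ is
\begin{align}
\frac{1}{n!}\frac{d^{n-1}}{du^{n-1}}\left[w^{-n}\frac{dG}{du}\right]_{u=0}.
\end{align}
Applying it at fixed $M$, with $w=\epsilon\sqrt{\phi'}$ and $G=\zeta^2J=1-\phi+u\phi'$, we obtain Eq.~(\ref{eq.In}).

For the first two coefficients, write $\phi=1+f_1u+f_2u^2+f_3u^3+\cdots$.
Then
\begin{align}
J=\frac{f_2}{f_1}+2\,\frac{f_1f_3-f_2^2}{f_1^2}\,u+O(u^2).\label{eq.Ju}
\end{align}
Taking the reciprocal of Eq.~(\ref{eq.Q}) gives $f_1=\Sigma/\Delta S$, $f_2=f_1^2-\epsilon\Lambda/\Delta S$, and $f_1f_3-f_2^2=(\Sigma\Gamma-\Lambda^2)/\Delta S^2$.
Substituting Eq.~(\ref{eq.inv}) into Eq.~(\ref{eq.Ju}) yields Eqs.~(\ref{eq.I2}) and (\ref{eq.I3}).

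We now locate the global maximum for small $\eta_{\rm C}$.
Positive power requires $T_h\sigma_h+T_c\sigma_c<T_h\Delta S\,\eta_{\rm C}$.
By the assumed lower bound on $\sigma_i$, both durations must then be long, and $\sigma_i\ge\Sigma_i/(2\tau_i)$ gives $u_i=O(\eta_{\rm C})$.
The power is positive for sufficiently long finite durations and tends to zero when either duration diverges.
Its global maximum is therefore attained at a stationary point with $u_i=O(\eta_{\rm C})$.

For each process, $\Theta\equiv M(1-\zeta^2J)$ and $z\equiv\sqrt M\zeta$ are also smooth coordinates near $\zeta=0$, and Eq.~(\ref{eq.inv}) gives
\begin{align}
T_i(\Theta,z)=\Theta+2\ell_i(\Theta)\sqrt\Theta\,z+O(z^2).
\end{align}
Equations~(\ref{eq.s1}) and (\ref{eq.s2}) say that the two processes share the same $(\Theta,z)$.
The map $(\Theta,z)\mapsto(T_h,T_c)$ has Jacobian $-2\sqrt\Theta\,\Delta\ell\ne0$ at $z=0$, and takes $z>0$ to $T_h>T_c$.
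The stationary point with small $u_i$ is thus unique and is the global maximum.
Conversely, every $(M_h,\zeta_h)$ with small $\zeta_h>0$ occurs at the maximum for some pair of nearby bath temperatures.
We also obtain
\begin{align}
\zeta_h=\frac{\eta_{\rm C}}{2\Delta\ell}+O(\eta_{\rm C}^2),\qquad M_h=T_h+O(\eta_{\rm C}).\label{eq.zeta}
\end{align}

It remains to compare the offsets at the same argument.
By Eqs.~(\ref{eq.s1}) and (\ref{eq.delta}), $M_c=M_h(1-\delta)$ and $\zeta_c=\zeta_h/\sqrt{1-\delta}$, where $\delta=O(\zeta_h^2)$.
The mean value theorem gives $J_c(M_c,\zeta_c)=J_c(M_h,\zeta_h)+O(\delta)$.
With $\Delta J(M,\zeta)\equiv J_h(M,\zeta)-J_c(M,\zeta)$, the definition of $\delta$ becomes
\begin{align}
\delta\,[1+O(\zeta_h^2)]=\zeta_h^2\,\Delta J(M_h,\zeta_h).
\end{align}
Equation~(\ref{eq.exact}) then gives
\begin{align}
\eta^*-\eta_{\rm CA}=\frac12\zeta_h^2\,\Delta J(M_h,\zeta_h)\,[1+O(\eta_{\rm C})].\label{eq.factor}
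\end{align}
The error is multiplicative, so the left-hand side vanishes exactly when $\Delta J(M_h,\zeta_h)$ does.
This proves the criterion (\ref{eq.exact_cond}).
If $I_{h,n}=I_{c,n}$ on $\mathcal T$ for $n<N$, Taylor's theorem gives $\zeta^2\Delta J=(I_{h,N}-I_{c,N})\zeta^N+O(\zeta^{N+1})$, locally uniformly in $M$.
Equations~(\ref{eq.zeta}) and (\ref{eq.factor}) then yield Eq.~(\ref{eq.dev}).
The necessity and sufficiency of Eq.~(\ref{eq.cond}) follow by induction on $N$.

\section{Derivation of the solutions (i) and (ii)}\label{app.B}

Write $\phi_i=1+uv(T,u)$.
Equation~(\ref{eq.MzJ}) gives $J_i=v'/(v+uv')$, so the process has a prescribed offset $J(M,\zeta)$ if and only if
\begin{align}
v'-(v+uv')\,J\!\left(\frac{T}{(1+uv)^2},\,\epsilon_iu\sqrt{v+uv'}\right)=0.
\end{align}
The temperature enters only as a parameter.
At $u=0$, the derivative of the left-hand side with respect to $v'$ is $1$.
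The implicit function theorem therefore reduces this equation to a regular first-order ordinary differential equation.
It has a unique local solution with $v(T,0)=\Sigma_i(T)/\Delta S$, which is smooth in $(T,u)$.
This proves the existence and uniqueness stated in (i).

If $\phi_i$ does not depend on $T$, then $J_i$ depends only on $\zeta$.
With $t_i\equiv1/u_i=\epsilon_i\tau_i$, Eq.~(\ref{eq.MzJ}) reads
\begin{align}
\frac{d\phi_i}{dt_i}=-\zeta^2,\qquad\phi_i-t_i\zeta^2=1-\zeta^2J.\label{eq.t}
\end{align}
Differentiating the second relation and using the first, we find $d(t_i\zeta)/d\zeta=J+(\zeta/2)\,dJ/d\zeta$.
Integration with $t_i\zeta\to\ell_i$ as $\zeta\to0$ gives Eq.~(\ref{eq.par1}), and the second relation then gives Eq.~(\ref{eq.par2}).

For (ii), the model (\ref{eq.shift}) has $J_h=J_c=\tau_0$ and hence $\eta^*=\eta_{\rm CA}$.
Conversely, let both $\phi_i$ be rational and let $\eta^*$ agree with $\eta_{\rm CA}$ to all orders.
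The offsets are analytic at $\zeta=0$ and, by Eq.~(\ref{eq.cond}), have the same Taylor series, so they coincide.
We regard $t_h$ and $t_c$ as meromorphic functions of $\zeta$ near zero.
Equation~(\ref{eq.par1}) gives
\begin{align}
t_h-t_c=\Delta\ell/\zeta,\label{eq.tt}
\end{align}
so the fields $\mathbb C(t_h,\zeta)$ and $\mathbb C(t_c,\zeta)$ are the same field $\mathbb K$.
By Eq.~(\ref{eq.t}), $\zeta^2$ is a nonconstant rational function of each $t_i$.
Hence $t_i$ is algebraic over $\mathbb C(\zeta)$, and $\mathbb K$ has degree $d_i\in\{1,2\}$ over $\mathbb C(t_i)$.
If $d_i=2$, there is an involution $\iota_i$ of $\mathbb K$ that fixes $t_i$ and sends $\zeta$ to $-\zeta$.

Suppose that $d_h=d_c=2$.
By Eq.~(\ref{eq.tt}), the automorphism $\iota_h\iota_c$ fixes $\zeta$ and sends $t_h$ to $t_h+2\Delta\ell/\zeta$.
Iterating it produces infinitely many conjugates of $t_h$ over $\mathbb C(\zeta)$, which is impossible.

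Suppose that $d_h=1$ and $d_c=2$.
Then $\mathbb K=\mathbb C(t_h)$, and $\iota_ct_h=2t_c-t_h$ must be a M\"obius function of $t_h$.
As $t_h\to\infty$, it behaves as $(2\ell_c/\ell_h-1)t_h$.
It is thus affine with a slope smaller than $-1$, and cannot be an involution.
The case $d_h=2$, $d_c=1$ is excluded in the same way.

Therefore $\mathbb C(t_h)=\mathbb C(t_c)$, and $t_c$ is a M\"obius function of $t_h$.
Its behavior at infinity forces $t_c=(\ell_c/\ell_h)t_h+{\rm const}$.
Combining this with Eq.~(\ref{eq.tt}), we get $t_i=\ell_i/\zeta+\tau_0$ with a common constant $\tau_0$.
Integration of $d\phi_i/dt_i=-\zeta^2$ yields
\begin{align}
\phi_i=1+\frac{\ell_i^2}{t_i-\tau_0},
\end{align}
which is Eq.~(\ref{eq.shift}) with $K_i=\Delta S^2/\Sigma_i$.
Finally, $1/\phi_i=1-\ell_i^2/(t_i-\tau_0+\ell_i^2)$ is a polynomial in $1/t_i$ only if $\tau_0=\ell_i^2$.
Requiring this for both processes gives the symmetric LD model.

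\section{Derivation of Eqs.~(\ref{eq.sym}) and (\ref{eq.dot})}\label{app.C}

Fix the level $E_1=0$ and introduce the forces $\lambda_n\equiv E_n/T+\ln(p_n/p_1)$.
Let $k_{nm}$ be the rate from $m$ to $n$.
Detailed balance gives
\begin{align}
k_{nm}p_m-k_{mn}p_n=\omega_{nm}(\lambda_m-\lambda_n),
\end{align}
where $\omega_{nm}$ is the logarithmic mean of the two fluxes on the left (cf.\ Ref.~\cite{M2011}).
In the coordinates $(p_n)_{n\ge2}$, the master equation and the entropy production rate thus take the form
\begin{align}
\dot p=V\equiv-\Omega\lambda,\qquad L=\lambda\cdot\Omega\lambda=V\cdot\Omega^{-1}V.
\end{align}
The matrix $\Omega(T,p,\lambda)$ is smooth, symmetric, and positive definite.
The thermodynamic metric is $g\equiv\Omega^{-1}|_{\lambda=0}$.

For $E\in\mathcal E$ and $T$ near the reference temperature $T_0$, the rates on the edges are bounded above and away from zero.
The transition probabilities between any two states over a unit time then have a positive lower bound.
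All trajectories starting at $p^a$ or $p^b$ therefore stay in a fixed compact set of positive distributions, on which $C^{-1}\le\Omega\le C$ for some constant $C$.
In particular, $\sigma_i\ge|p^b-p^a|^2/(C\tau_i)$, which is the lower bound assumed in the main text.

We first construct a candidate protocol.
For $p$ near the geodesic, define
\begin{align}
H(p,\pi)\equiv\max_{E\in\mathcal E}\,[\pi\cdot V-L].\label{eq.H}
\end{align}
Since $\lambda=0$ is admissible, a maximizer obeys $|\lambda|\le C^2|\pi|$.
For small $\pi$, the bracket is strictly concave in this region, because its Hessian is close to $-2g^{-1}$.
The maximizer is thus unique, interior, and smooth, with $\partial H/\partial\pi=V$ and $H=\pi\cdot g^{-1}\pi/4+O(|\pi|^3)$.
It follows that
\begin{align}
H_u(p,\pi)\equiv H(p,u\pi)/u^2
\end{align}
is smooth across $u=0$.

Consider Hamilton's equations for $H_u$ on $0\le s\le1$, with $p(0)=p^a$ and $p(1)=p^b$.
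At $(T,u)=(T_0,0)$, they are solved by the constant-speed geodesic.
Because the end points are not conjugate, the implicit function theorem continues this solution smoothly to nearby $(T,u)$, for both signs of $u$.
Its action
\begin{align}
\mathcal A(T,u)\equiv\int_0^1\left(\pi\cdot\frac{dp}{ds}-H_u\right)ds
\end{align}
is smooth, and $\mathcal A(T_0,0)$ is the squared length of the geodesic.
Along this solution, the levels that attain $H(p,u\pi)$ give $V=u\,dp/ds$ and $L=u^2(\pi\cdot dp/ds-H_u)$.
Setting $ds/dt=u$, we obtain an admissible protocol of duration $1/|u|$ with entropy production $|u|\mathcal A$.
It runs from $p^a$ to $p^b$ if $u>0$, and from $p^b$ to $p^a$ if $u<0$.

Next, we compare it with nearby trajectories.
A shortest geodesic has no interior conjugate point, and by assumption its end point is not conjugate either.
By the classical Jacobi construction~\cite{GF1963}, the extremals issuing from a point slightly before $s=0$ form a field on a tube around it in $(s,p)$ space.
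By smooth dependence on parameters, this construction persists on a fixed tube for $(T,u)$ near $(T_0,0)$.
The action $F(s,p)$ of the field obeys $\partial_sF+H_u(p,\nabla F)=0$ and $F(1,p^b)-F(0,p^a)=\mathcal A$.
For any protocol whose trajectory stays in the tube, Eq.~(\ref{eq.H}) gives
\begin{align}
\frac{dF}{ds}=\frac{u\nabla F\cdot V-H(p,u\nabla F)}{u^2}\le\frac{L}{u^2}.
\end{align}
Integration over $s$ yields $\sigma\ge|u|\mathcal A$.

It remains to show that every protocol with $\sigma\le|u|\mathcal A$ stays in the tube when $(T,u)$ is close to $(T_0,0)$.
Otherwise, there is a sequence of such protocols that leave the tube, with $(T,u)\to(T_0,0)$.
They satisfy
\begin{align}
\int_0^1\frac{dp}{ds}\cdot\Omega^{-1}\frac{dp}{ds}\,ds\le\mathcal A,\quad
\int_0^1|\lambda|^2ds\le Cu^2\mathcal A.
\end{align}
Along a subsequence, $p$ converges uniformly, $dp/ds$ converges weakly in $L^2$, and $\lambda\to0$ almost everywhere.
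Then $\Omega^{-1/2}\to g^{1/2}$ boundedly and almost everywhere, so $\Omega^{-1/2}dp/ds$ converges weakly to $g^{1/2}dp/ds$ of the limiting path.
Weak lower semicontinuity of the norm shows that this path has $\int_0^1(dp/ds)\cdot g\,(dp/ds)\,ds\le\mathcal A(T_0,0)$.
It must be the unique shortest geodesic, traversed at constant speed.
Uniform convergence to it contradicts the choice of the sequence.

The global minimum is therefore $\sigma_i=|u_i|\mathcal A(T_i,u_i)$ for both processes.
This is Eq.~(\ref{eq.sym}), with
\begin{align}
\phi(T,u)=\left[1-\frac{u\,\mathcal A(T,u)}{\Delta S}\right]^{-1}.
\end{align}

For the quantum dot, we take the inverse tunneling rate as the unit of time, so that $\dot p=(1+e^{E/T})^{-1}-p$.
Eliminating $E$ and setting $p=\sin^2(\theta/2)$, we find
\begin{align}
L&=\dot p\,\ln\frac{(p+\dot p)(1-p)}{(1-p-\dot p)\,p}\nonumber\\
&=\dot\theta^2+b_1\dot\theta^3+(b_1^2+b_2)\dot\theta^4+O(\dot\theta^5),
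\end{align}
where $b_1=-\cot\theta$ and $b_2=1/(3\sin^2\theta)$.
This does not depend on $T$.
Along the minimizer, $k^2\equiv\dot\theta\,\partial L/\partial\dot\theta-L$ is constant, and $d\sigma/d\tau=-k^2$.
Choosing $k$ with the sign of $\dot\theta$ and solving for $\dot\theta$, we get
\begin{align}
\frac{1}{\dot\theta}=\frac1k+b_1+\frac32b_2k+O(k^2).
\end{align}
We integrate this from $\theta_a$ to $\theta_b$, and denote the average over that interval by $\langle\cdot\rangle$.
With $y\equiv\Delta\theta/\tau$, inversion gives
\begin{align}
k^2=y^2+2\langle b_1\rangle y^3+3\bigl(\langle b_1\rangle^2+\langle b_2\rangle\bigr)y^4+O(y^5).
\end{align}
Comparison with $-d\sigma/d\tau$ from Eq.~(\ref{eq.Q}) yields $\Sigma=\Delta\theta^2$, $\Lambda=-\langle b_1\rangle\Delta\theta^3$, and $\Gamma=(\langle b_1\rangle^2+\langle b_2\rangle)\Delta\theta^4$.
Hence
\begin{align}
\frac{\Sigma\Gamma-\Lambda^2}{\Sigma^4}=\frac{\langle b_2\rangle}{\Delta\theta^2}
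=\frac{\sin\Delta\theta}{3\Delta\theta^3\sin\theta_a\sin\theta_b}.
\end{align}
Since $dI_2/dT=0$, Eq.~(\ref{eq.cubic}) reduces to Eq.~(\ref{eq.dot}).

\end{document}
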